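\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title{Non-fibered tunnel number one knots are persistently foliar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57R30, 57K10, 20F60}
\keywords{L-space conjecture, taut foliations, tunnel number one knots, orderable groups}

\begin{document}

\begin{abstract}
We prove that every non-fibered knot of tunnel number one in $S^3$ is persistently foliar, as the L-space knot conjecture predicts. The foliations are read from a linear order on the boundary planes of the universal cover of the knot exterior.
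\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{The L-space knot conjecture}

According to the L-space conjecture~\cite{BGW,Ju}, an irreducible rational homology sphere has a co-oriented taut foliation exactly when it is not an L-space. Such a foliation is known to rule out being an L-space~\cite{OS,Bo,KR}, so the difficulty is to produce foliations. For Dehn surgeries on a knot, Delman and Roberts proposed to treat all slopes at once.

\begin{defn}[\cite{DR}]
Let $Y$ be a knot exterior. A slope on $\partial Y$ is \emph{strongly realized} if some co-oriented taut foliation of $Y$ is transverse to $\partial Y$ and induces there the linear foliation of that slope. The knot is \emph{persistently foliar} if every slope other than its meridian is strongly realized.
\end{defn}

\begin{conj}[\cite{DR}]
\label{conj}
In an L-space, the persistently foliar knots are precisely those for which no non-trivial surgery is reducible or an L-space.
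\end{conj}

L-space knots in $S^3$ are fibered, by Ghiggini and Ni~\cite{Gh,Ni}. Together with the cabling conjecture, Conjecture~\ref{conj} therefore predicts that every non-fibered hyperbolic knot is persistently foliar.

The known constructions start from a special diagram. Delman and Roberts treat alternating and Montesinos knots~\cite{DR2}, and Santoro treats knots whose projections have enough twisting~\cite{Sa}. The result closest to ours is due to Lyu~\cite{Lyu}, who proved that $(1,1)$ non-L-space knots in $S^3$ and lens spaces are persistently foliar. He starts from the description of $(1,1)$ L-space knots by Greene, Lewallen and Vafaee~\cite{GLV}. For later work on $(1,1)$ knots see~\cite{LN,Nie}.

\subsection{Tunnel number one knots}

A knot has \emph{tunnel number one} if its exterior has a Heegaard splitting of genus two. All $(1,1)$ knots are of this kind, but they are very special: the bridge number of a tunnel number one knot with respect to a Heegaard torus can be arbitrarily large~\cite{JT}. We use no criterion like that of~\cite{GLV}, and obtain foliations directly from the failure of fibering.

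\begin{thm}
\label{thm:main}
Every non-fibered knot of tunnel number one in $S^3$ is persistently foliar.
\end{thm}

The hyperbolic case uses nothing about $S^3$ except its homology.

\begin{thm}
\label{thm:general}
Let $Y$ be the exterior of a non-fibered hyperbolic knot of tunnel number one in an integer homology sphere. Then all slopes on $\partial Y$, with at most one exception, are strongly realized.
\end{thm}

In particular $Y$ has at most one filling that is reducible or an L-space. All our foliations share a lamination in the interior of $Y$, and this gives more.

\begin{cor}
\label{cor:seifert}
No non-integral surgery on a non-fibered hyperbolic knot of tunnel number one in $S^3$ is Seifert fibered over $S^2$ with three exceptional fibers.
\end{cor}

These results do not settle Conjecture~\ref{conj}, even for tunnel number one. They say nothing about fibered knots, so they do not recover the fibered cases of~\cite{Lyu}.

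\subsection{Orders and source sectors}

Write $G=\pi_1(Y)$ and $P=\pi_1(\partial Y)$, so that $G/P$ is the set of boundary planes of the universal cover $\wt Y$. Theorem~\ref{thm:general} is the combination of two statements.

\begin{thm}
\label{thm:order}
If $Y$ is the exterior of a non-fibered hyperbolic knot in an integer homology sphere, then $G/P$ has a $G$-invariant linear order.
\end{thm}

\begin{thm}
\label{thm:foliate}
Let $Y$ be a hyperbolic knot exterior of tunnel number one. If $G/P$ has a $G$-invariant linear order, then all slopes on $\partial Y$, with at most one exception, are strongly realized.
\end{thm}

For Theorem~\ref{thm:foliate} we use Heegaard branched surfaces, following S.~Rasmussen~\cite{Ra}, Li~\cite{Li} and Lyu~\cite{Lyu}. The idea of deleting the sector that is smallest with respect to an order is Li's, who used it for closed manifolds of genus two. Here the order singles out a source square in the diagram, playing the part of the source sector of~\cite{Lyu}. It also supplies the leaves, so sink disks never have to be removed.

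For Theorem~\ref{thm:order} we make the Bass--Serre tree of a Seifert surface planar. This requires a circular order on the lifts of the surface adjacent to one complementary region. We build it by a version of Gabai's sutured manifold theory~\cite{Ga}, in which the two sides of the Seifert surface are treated as ideal vertices. For torus boundary, related hierarchies and circular orders appear in work of Lackenby~\cite{La} and Frankel, Schleimer and Segerman~\cite{FSS}. Circle actions were obtained from planar trees by Calegari and Dunfield~\cite{CD}, and our way of gluing orders is modelled on the amalgamation theorem of Bludov and Glass~\cite{BG}.

Only Theorem~\ref{thm:foliate} involves the tunnel number.

\begin{quest}
Does Theorem~\ref{thm:foliate} hold for every tunnel number? If so, all non-fibered hyperbolic knots in $S^3$ are persistently foliar.
\end{quest}

\textbf{Organisation of this paper.} Section~\ref{sec:prep} collects facts about orders. Section~\ref{sec:branched} constructs the branched surface and proves Theorem~\ref{thm:foliate}. Section~\ref{sec:reduce} reduces Theorem~\ref{thm:order} to a statement about circular orders, and ends with the proofs of the main results modulo that statement. Sections~\ref{sec:glue} and~\ref{sec:hier} prove the statement.

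\section{Preparations}
\label{sec:prep}

Throughout, $Y$ is a compact orientable $3$-manifold with torus boundary whose interior is hyperbolic of finite volume. Foliations are $C^0$, and their leaves may be assumed smooth by~\cite{Ca1}.

\subsection{Circular orders and cuts}
\label{subsec:cuts}

Let $D$ be a circularly ordered set with at least two elements. A \textbf{cut} of $D$ is a linear order on $D$ that induces the circular order. Thus a set with two elements has two cuts.

Suppose $D\subset D'$, with the order extended to $D'$. Each $y\in D'-D$ determines a cut of $D$, obtained by reading $D$ starting from $y$. To give an extension of the order to $D'$ is the same as to give this map from $D'-D$ to the cuts of $D$, together with a linear order on each of its fibers. A cut of $D'$ restricts to a cut of $D$. Conversely, a cut $\kappa$ of $D$ has a \textbf{canonical extension} to $D'$, namely the one that lists the fiber over $\kappa$ first.

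We often use that a periodic point of an automorphism of a linearly ordered set is fixed.

\subsection{Ordering cosets}

We need the relative Burns--Hale criterion of Antol\'in, Dicks and \v{S}uni\'c.

\begin{lem}[\cite{ADS}]
\label{lem:ADS}
Let $C\le L$ be groups. Suppose that every subgroup $L'\ne C$ generated by $C$ and finitely many elements of $L$ has a non-zero homomorphism to $\Z$ vanishing on $C$. Then $L/C$ has an $L$-invariant linear order.
\end{lem}

\begin{lem}
\label{lem:cosets}
Let $L$ be a subgroup of $G=\pi_1(Y)$.
\begin{enumerate}
\item If $L$ contains no $\Z^2$, and $C\le L$ is trivial or maximal cyclic, then $L/C$ has an invariant linear order.
\item If $P\le L$ and $L$ has infinite index in $G$, then $L/P$ has an invariant linear order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L'$ be as in Lemma~\ref{lem:ADS}, and let $Z$ be an irreducible compact core of the corresponding cover of $Y$. Then $\partial Z\neq\varnothing$, and $b_1(L')$ is at least the total genus of $\partial Z$.

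(1) If $L'$ is cyclic, then $C$ is trivial and there is nothing to check. Otherwise $Z$ is neither a ball nor a solid torus, and it has no incompressible boundary torus. So $b_1(L')\ge2$.

(2) By the relative core theorem~\cite{Mc} we may assume that $\partial Z$ contains the lift of $\partial Y$ with group $P$. If $\partial Z$ consisted of tori, then either $L'=P$ or $L'$ would have finite index. So another component has genus at least two, and $b_1(L')\ge3$.

In both cases the required homomorphism exists.
\end{proof}

The criterion of~\cite{ADS} is used in a similar way, starting from a peripheral fixed point, in~\cite{TQFT}.

\section{The branched surface model}
\label{sec:branched}

In this section we prove Theorem~\ref{thm:foliate}. We fix an invariant linear order on the boundary planes of $\wt Y$.

\subsection{The Heegaard diagram}

Write $Y=H\cup_\Sigma W$. Here $H$ is a handlebody of genus two, and $W$ is a collar of $\partial Y$ together with a $1$-handle. Let $D$ be the cocore of the handle and $\beta=\partial D$. Cutting $W$ along $D$ gives $\partial Y\times I$. Its inner torus $\Theta$ carries two copies of $D$, which we call the \textbf{scars}.

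Choose disks $D_1,D_2$ cutting $H$ into a ball $B$, with boundaries $\alpha_1,\alpha_2$, so that $\alpha=\alpha_1\cup\alpha_2$ meets $\beta$ as few times as possible. The components of $\Sigma-(\alpha\cup\beta)$ are the \textbf{regions}. Each region appears both on $\partial B$ and on $\Theta$.

By minimality there are no bigons, and no arc of $\beta$ on $\partial B$ has both ends on the same one of the four copies of $D_1,D_2$. Indeed, such an arc would be a wave, and surgery along it would lower $|\alpha\cap\beta|$. Hence
\[G=\langle a_1,a_2\mid r\rangle,\]
where the word $r$ read along $\beta$ is cyclically reduced. Every region is a disk. Otherwise some essential disk of $H$, and hence some non-separating one, would miss $\beta$, which is impossible as $Y$ is hyperbolic.

\begin{lem}
\label{lem:band}
Suppose that some region has all its $\beta$-sides on one scar $s$. Then the arcs of $\alpha$ joining $s$ to itself are essential in $\Theta$ and mutually parallel. The regions with all $\beta$-sides on $s$ are exactly the squares between consecutive such arcs.
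\end{lem}

\begin{proof}
Regard the scars $s,s'$ as the vertices, and the arcs of $\alpha$ as the edges, of a graph on $\Theta$. Its faces are disks and none is a monogon. The two vertices have the same valence, so they carry the same number of loops. By hypothesis this number is positive.

An inessential loop at one vertex bounds a disk, which must contain the other vertex. A loop at that vertex would then enclose a monogon. So all loops are essential. The loops at $s$ miss those at $s'$, so all loops have the same slope. Two loops at $s$ therefore cobound a disk, and this disk misses the essential loops at $s'$. Thus the loops at $s$ are parallel.

Outside $s$ and these parallel loops lies an annulus, whose two boundary circles are essential and are separated by a loop at $s'$. Hence every face in this annulus has a corner at $s'$.
\end{proof}

We call the union of these squares the \textbf{band}. Its \textbf{slope} is that of the loops.

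\subsection{The source square}
\label{subsec:source}

Fix a lift $\wt B$ of $B$, and let $a_1^{\pm1},a_2^{\pm1}$ be the deck transformations taking it to its four neighbors. Each region on $\partial\wt B$ lies on a lift of $\partial Y\times I$, and we say that it \textbf{faces} the corresponding boundary plane. Let $x$ be the least plane so faced, and identify $P$ with its stabilizer. Let $Q_1,\dots,Q_m$ be the regions on $\partial\wt B$ that face $x$.

Since $\pi_1(W)\to G$ is onto and $G\ne P$, the two sides of a lift of $D$ belong to different planes. Let $s$ be the scar through which one passes to a larger plane. A region on $\partial\wt B$ that is adjacent to $Q_i$ across $\beta$ faces a plane larger than $x$. So all $\beta$-sides of $Q_i$ lie on $s$, and $Q_i$ is a square of the band by Lemma~\ref{lem:band}.

The group $P$ permutes simply transitively the lifts of the band that face $x$. Fix one such lift $\mathfrak b$, and write $Q_i\subset p_i\mathfrak b$ with $p_i\in P$.

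\begin{lem}
\label{lem:distinct}
The elements $p_1,\dots,p_m$ are distinct.
\end{lem}

\begin{proof}
Suppose two of the squares lie in the same lift of the band. Then an arc of $\beta$ along the side of the band leaves $\wt B$ and returns to it. So a non-empty proper subword of the cyclic word $r$ is trivial in $G$. Weinbaum~\cite{We} proved that this never happens for a cyclically reduced relator.
\end{proof}

Choose a primitive $\gamma\in P$, not of the slope of the band, such that $\langle\gamma\rangle$ contains neither $a_1$, nor $a_2$, nor any $p_ip_j^{-1}$ with $i\ne j$. By Lemma~\ref{lem:distinct} only finitely many slopes are excluded. Let $P$ act on $\R$ by translations, with kernel $\langle\gamma\rangle$. The set $G\times_P\R$ is a union of copies $J_y$ of $\R$, one for each plane $y$, and we order it lexicographically. Its Dedekind completion is a line. We obtain an orientation-preserving action of $G$ on $\R$, in which the $J_y$ are disjoint open intervals arranged in the order of the planes.

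Take a curve $\beta'\subset\Theta$ of slope $\gamma$ that misses the scars and is transverse to $\alpha$. We choose it to run through the band in parallel arcs, each crossing every loop at $s$ once, all in the same direction. Let $D'=\beta'\times I$ be the annulus joining it to $\partial Y$, and put
\[\mathcal K=\Sigma\cup D_1\cup D_2\cup D\cup D'.\]

We give each component of $\wt Y-\wt{\mathcal K}$ a \textbf{height} in $\R$, equivariantly. A component in $\wt W$ that meets the plane $x$ has stabilizer $\langle\gamma\rangle$. We give one such component any height in $J_x$, and this determines all heights in $\wt W$.

The curve $\beta'$ divides the regions on $\partial\wt B$ into smaller pieces. Label each piece by the height of the component of $\wt W-\wt{\mathcal K}$ adjacent to it. The least label occurs in some $Q_i$. Each $Q_i$ is divided into a row of at least two squares, along which the labels are strictly monotone. The least labels in $Q_i$ and $Q_j$ differ by the action of $p_ip_j^{-1}$, so they are different when $i\ne j$. Hence the least label $h$ is attained on a unique piece $T$. It is a square with one side on $\beta$, one on $\beta'$, and two on $\alpha$. We give $g\wt B$ the height $gh$.

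\begin{lem}
\label{lem:source}
The two sides of a lift of $T$ have the same height. The two sides of any other face of $\wt{\mathcal K}$ have different heights, and for a face in $\wt\Sigma$ the side in $\wt W$ is the higher one. The square $T$ has one side on each of $\alpha_1$ and $\alpha_2$. The balls adjacent to $\wt B$ across these two sides are lower than $\wt B$.
\end{lem}

\begin{proof}
The claims about faces in $\wt\Sigma$ follow from the choice of $T$, and those about $D$ and $D'$ are clear. The stabilizer of $h$ is $\langle\gamma\rangle$. So $a_ih\ne h$, which deals with $D_1$ and $D_2$.

A ball adjacent to $\wt B$ across an $\alpha$-side of $T$ meets the component of height $h$ in $\wt W$ along a face. Its height is thus at most $h$, and hence less than $h$. The two $\alpha$-sides of $T$ lie on different copies of $D_1,D_2$, as there are no waves. They do not lie on the two copies of one $D_i$, since $a_ih$ and $a_i^{-1}h$ cannot both be less than $h$.
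\end{proof}

\subsection{One taut foliation}

Let $\mathcal B=\mathcal K-\operatorname{int}T$, and co-orient each face from its lower side to its higher side. The two remaining faces along a side of $T$ fit together smoothly. At any other edge of $\mathcal K$, and at a corner of $T$, three different heights meet. At the remaining vertices four different heights meet. These are the local models of a co-oriented branched surface, so $\mathcal B$ is one. It meets $\partial Y$ in a single curve of slope $\gamma$.

\begin{lem}
\label{lem:product}
The complement of a regular neighborhood of $\mathcal B$ is a product sutured manifold $(\text{annulus})\times I$, with one vertical annulus on $\partial Y$.
\end{lem}

\begin{proof}
Fill $Y$ along $\gamma$, and cap $D'$ off to a disk. The complement of $\mathcal B$ becomes the union of two balls along $T$, which is a ball. We examine the part of its boundary where the co-orientation points outwards.

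On $\partial B$, consider the four-holed sphere together with the two disks that lead to higher balls. By Lemma~\ref{lem:source} this is an annulus, and $T$ joins its two boundary circles. Removing $T$ leaves a disk. From the other ball we get one side of $D$ and one side of $D'$, each attached to this disk along one side of $T$. So the outward part of the boundary is a disk. With the two balls interchanged, the same argument shows that the inward part is a disk.

Thus the ball has a single suture. The core of the filling meets it in an unknotted arc joining the two disks, and we remove this arc again.
\end{proof}

\begin{prop}
\label{prop:one}
There is a co-oriented foliation $\mathcal F$ of $Y$, transverse to $\partial Y$, in which every leaf meets a closed transversal. Moreover there is an equivariant continuous map $f\colon\wt Y\to\R$ that is constant on leaves and maps each boundary plane $y$ into $J_y$.
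\end{prop}

\begin{proof}
For $p\in\wt{\mathcal B}$, let $I_p\subset\R$ be the closed interval between the least and the greatest height adjacent to $p$. Consider
\[\{(p,u)\in\wt{\mathcal B}\times\R: u\in I_p\},\]
with the diagonal action of $G$. The quotient is a fibered neighborhood of $\mathcal B$, with the vertical boundary along the branch locus collapsed to a curve. It is foliated by the level sets of $u$, and its horizontal boundary lies in leaves.

By Lemma~\ref{lem:product}, we recover $Y$ by collapsing the $I$-fibers of the complement. This identifies the two annuli of the horizontal boundary with a single annulus $A_0$. In the universal cover, $u$ has the same value on two surfaces that are identified, namely the height of the component between them. So $u$ descends to a map $f$, and its level sets define $\mathcal F$.

Every leaf meets a fiber $I_p$. Both ends of the fiber lie on $A_0$. Joining them in $A_0$ and perturbing gives a closed transversal.
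\end{proof}

\subsection{From one foliation to all slopes}

\begin{proof}[Proof of Theorem~\ref{thm:foliate}]
Let $\wt\Omega$ be the component of $f^{-1}(J_x)$ that contains the plane $x$. It is open and saturated. Its stabilizer is $P$, and it is disjoint from its other translates. Hence $\Omega=\wt\Omega/P$ is an open saturated neighborhood of $\partial Y$ in $Y$, and $\Omega\ne Y$. Let $\widehat\Omega$ be its completion in a path metric.

Novikov's theorem, applied to the double of $\mathcal F$, shows that the leaves in $Y-\Omega$ are $\pi_1$-injective and lift to properly embedded planes. So $\wt\Omega$ is simply connected, $\widehat\Omega$ is irreducible, and $\pi_1(\widehat\Omega)=P$. Each boundary leaf of $\widehat\Omega$ is therefore a plane, an open annulus or a torus. A torus would be parallel to $\partial Y$ and could not meet a closed transversal, so there is none.

We now use Dippolito's decomposition~\cite{Di} (see also \cite[Chapter 5]{CC}). The manifold $\widehat\Omega$ has finitely many boundary leaves. It is the union of a compact nucleus $C\supset\partial Y$ and finitely many non-compact arms, which are $I$-bundles with fibers transverse to $\mathcal F$. Since the boundary leaves have finite type, we can enlarge $C$ until the base of each arm is a half-open annulus. Then $\pi_1(C)=P$, so $C\cong\partial Y\times I$.

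The inner torus of $C$ consists of compact cores of the boundary leaves, separated by the vertical annuli where the arms are attached. If one core were a disk, then by $\pi_1$-injectivity the next core would be a disk too, and this boundary component would be a sphere. So the cores are parallel essential annuli, of some slope $\sigma$. Their co-orientations point alternately into and out of $C$. In other words, $C$ is a collar of $\partial Y$ with $2k\ge2$ sutures of slope $\sigma$.

The classical construction for an even number of sutures now applies (\cite[Example 4.22]{Ca2}, \cite[Proposition 4.10]{DR}). Given a slope different from $\sigma$, take the product of the linear foliation of that slope with $I$. Spin it onto each core annulus, in the direction that matches the co-orientation. Extend the result over each arm as a product with a half-line, and keep $\mathcal F$ on $Y-\Omega$.

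This is a co-oriented foliation with the required boundary. Its leaves in $\Omega$ are non-compact. Each of its other leaves is a leaf of $\mathcal F$, so it is non-compact or non-separating. A closed transversal of $\mathcal F$ through such a leaf can be rerouted inside $\Omega$, because in the new foliation every inward boundary leaf is joined to every outward one by a transversal. Hence the foliation is taut.
\end{proof}

\section{Reduction to circular orders}
\label{sec:reduce}

Now let $Y$ be the exterior of a hyperbolic knot in an integer homology sphere. Let $F$ be a Seifert surface of minimal genus. Let $N$ be $Y$ cut along $F$, and let $A\subset\partial N$ be the two copies of $F$. Sections~\ref{sec:glue} and~\ref{sec:hier} are devoted to the following statement.

\begin{prop}
\label{prop:circular}
The components of the preimage of $A$ in $\wt N$ have a $\pi_1(N)$-invariant circular order.
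\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\mathcal T$ be the tree dual to the lifts of $F$ in $\wt Y$. Proposition~\ref{prop:circular} gives a $G$-invariant circular order on the edges at each vertex. Any subtree that is a finite union of segments and rays has a proper planar embedding realizing these orders. Walking around it orders its ends and the sides of its edges circularly. These orders are compatible with inclusions of subtrees. So $G$ preserves a circular order on the set $\mathcal E$ of all ends and all sides of edges of $\mathcal T$.

Unrolling the circular order gives a linearly ordered set $\wt{\mathcal E}$, mapping to $\mathcal E$ with fibers $\Z$, on which a central extension of $G$ by $\Z$ acts. Since $H^2(G;\Z)=H^2(Y;\Z)=0$, the action of $G$ lifts to $\wt{\mathcal E}$. An element that fixes a point of $\mathcal E$ shifts the fiber over that point by an integer. This integer is its translation number, and so does not depend on the fixed point.

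Let $\mu,\lambda\in P$ be the meridian and the longitude. The meridian translates along an axis in $\mathcal T$, which $\lambda$ fixes pointwise. Let $\xi$ be an end of this axis. The group $\pi_1(F)$ fixes a side of an edge, so translation number is a homomorphism on $\pi_1(F)$. As $\lambda$ is a product of commutators in $\pi_1(F)$, its translation number is zero. We may change the lift by any homomorphism $G\to\Z$, and we do so to make the translation number of $\mu$ zero as well. Then $P$ fixes a lift $\wt\xi$ of $\xi$.

Let $L$ be the stabilizer of $\wt\xi$, so that $G/L$ has an invariant linear order. Suppose that $L=G$. Then a vertex stabilizer fixes the edge pointing towards $\xi$, so one component of $A$ carries all of $\pi_1(N)$. This makes $N$ a product \cite[Chapter 10]{He} and the knot fibered, contrary to hypothesis. So $G/L$ is a linearly ordered transitive $G$-set with more than one point, and is therefore infinite. By Lemma~\ref{lem:cosets}(2), $L/P$ has an invariant linear order. We order $G/P$ lexicographically, using the map $G/P\to G/L$.
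\end{proof}

Theorem~\ref{thm:general} follows from Theorems~\ref{thm:order} and~\ref{thm:foliate}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The meridian is not strongly realized, since $S^3$ has no taut foliation. So for hyperbolic knots the claim is Theorem~\ref{thm:general}. Torus knots are fibered. Satellite knots of tunnel number one are $(1,1)$ knots, by the classification of Morimoto and Sakuma~\cite{MS}. A non-fibered one is not an L-space knot~\cite{Gh,Ni}, and is therefore persistently foliar by~\cite{Lyu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
In the proof of Theorem~\ref{thm:foliate} the slope $\sigma$ is the meridian. In the $p/q$ surgery, $Y-\Omega$ is a sublamination of a taut foliation, and so it is essential. The universal cover of the filled region $\widehat\Omega$ has $2k|q|$ boundary planes. For $|q|\ge2$ this region is thus not an $I$-bundle. Brittenham~\cite{Br} showed that in a Seifert space of the stated type, all complementary regions of an essential lamination are $I$-bundles.
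\end{proof}

\section{Gluing circular orders}
\label{sec:glue}

The group $\pi_1(N)$ contains no $\Z^2$, because it lies in the kernel of $G\to\Z$ and $Y$ is hyperbolic. Hence Lemma~\ref{lem:cosets}(1) applies to all of its subgroups. We will split it repeatedly, and reassemble orders by the next lemma.

Let $L\le G$ contain no $\Z^2$. Let it act without inversions on a tree $\mathcal T$, and also on a countable set $X$. Suppose that each $y\in X$ is given a non-empty subtree $\mathcal T_y$, equivariantly. For a vertex or an edge $c$ of $\mathcal T$, let $L_c$ be its stabilizer and put $X_c=\{y\in X:c\subset\mathcal T_y\}$.

\begin{lem}
\label{lem:glue}
Suppose that the sets $X_v$, for $v$ a vertex, are circularly ordered equivariantly, and that:
\begin{enumerate}[(i)]
\item for each edge $e=vw$, the set $X_e$ has at least two elements, and the orders of $X_v$ and $X_w$ agree on it;
\item the stabilizer in $L_e$ of each cut of $X_e$ is cyclic or trivial;
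\item if $h\in L_v$ preserves a cut of $X_v$, and $h^k$ fixes $y\in X$ for some $k\ne0$, then $h$ fixes $y$.
\end{enumerate}
Then $X$ has an $L$-invariant circular order extending the orders of all the $X_v$.
\end{lem}

\begin{proof}
We enlarge the $X_v$ step by step to circularly ordered sets $U_v\subset X$. At each step the family is equivariant, and for adjacent $v,w$ the two orders agree on $U_v\cap U_w$. We add one $L$-orbit of pairs $(v,y)$ at a time. All pairs with $d(v,\mathcal T_y)=n$ are added before any with $d(v,\mathcal T_y)=n+1$, and at limit stages we take unions. In the end every $U_v$ equals $X$ and all the orders coincide, which proves the lemma.

Consider a pair $(v,y)$ to be added. Let $e=vw$ be the first edge from $v$ towards $\mathcal T_y$. Then $y\in U_w$, while $y\notin U_{w'}$ for the other neighbors $w'$ of $v$. The stabilizer of $y$ in $L_v$ lies in $L_e$. Put $D=U_v\cap U_w$, which contains $X_e$. Since there are no inversions, this step enlarges $D$ exactly to $D\cup L_ey$. So we need an $L_v$-invariant extension of the order to $U_v\cup L_vy$ that agrees with the order of $U_w$ on $D\cup L_ey$.

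In $U_w$, the element $y$ determines a cut $\kappa$ of $D$. By (ii), its stabilizer in $L_e$ is $\langle g\rangle$ for some $g$, possibly trivial. The elements of $L_ey$ that determine $\kappa$ form the orbit $\langle g\rangle y$, and $U_w$ orders this orbit linearly. Let $\kappa'$ be the canonical extension of $\kappa$ to $U_v$, and let $K$ be its stabilizer in $L_v$. Then
\[\operatorname{Stab}_{L_v}(y)\le\langle g\rangle=K\cap L_e.\]

We claim that $Ky$ has a $K$-invariant linear order extending that of $\langle g\rangle y$. If $g=1$ or $gy\ne y$, then $K$ acts freely on $Ky$. In that case we use a left order on $K$, reversed if necessary to give $g$ the correct sign. Otherwise $Ky=K/\langle g\rangle$ with $g\ne1$. A root of $g$ in $K$ preserves a cut of $X_v$, so it fixes $y$ by (iii) and lies in $\langle g\rangle$. Thus $\langle g\rangle$ is maximal cyclic in $K$, and Lemma~\ref{lem:cosets}(1) proves the claim.

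For each coset $\ell K\subset L_v$, insert the linearly ordered set $\ell Ky$ into $U_v$ at the cut $\ell\kappa'$. The result is $L_v$-invariant. It assigns the same cuts of $D$ to the elements of $L_ey$ as $U_w$ does, and it gives the same linear orders on the fibers. By Subsection~\ref{subsec:cuts}, the two orders agree on $D\cup L_ey$.
\end{proof}

\section{Hierarchies with ideal vertices}
\label{sec:hier}

\subsection{Marked manifolds}

In this section $N$ denotes a compact connected oriented irreducible $3$-manifold whose fundamental group is a subgroup of $G$ containing no $\Z^2$.

A \textbf{marking} of $N$ is a division of $\partial N$ into compact subsurfaces $A,R_+,R_-$ with disjoint interiors. We require that $A\ne\varnothing$, that every component of $R_\pm$ meets $A$, and that $E=R_+\cap R_-$ consists of arcs with endpoints on $A$. The components of $E$ are the \textbf{edges}, and those of $R_\pm$ are the \textbf{faces}. We orient $R_+$ like $\partial N$, and $R_-$ in the opposite way.

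The \textbf{vertices} of $\wt N$ are the components of the preimage of $A$, and they form a set $X(N)$. Similarly, the vertices of the universal cover $\wt Q$ of a face $Q$ are the components of the preimage of $Q\cap A$. The orientation of $Q$ orders them circularly. A path with ends on $A$ is \textbf{essential} if its lifts join different vertices.

Let $\Gamma\supset E$ be a finite system of disjoint essential arcs in $R_+\cup R_-$. A \textbf{$\Gamma$-surface} is an oriented properly embedded surface $S$ whose boundary outside $A$ consists of parallel copies of arcs of $\Gamma$. If there are $n$ such copies, we put
\[t(S)=n-2\chi(S).\]
When $S$ has an ideal triangulation with ideal vertices in $A$, this is the number of triangles. It is additive under gluing along the arcs. We write $\rho\in H_2(N,A\cup\Gamma)$ for the common class of $R_+$ and $R_-$.

\begin{defn}
The marking is \emph{taut} if:
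\begin{enumerate}[(T1)]
\item $A$ and all faces are $\pi_1$-injective;
\item for each face $Q$, the cover $\wt Q$ has at least two vertices, and they lie in distinct vertices of $\wt N$;
\item $t(R_+)=t(R_-)\le t(S)$ for every $E$-surface $S$ in the class $\rho$ that has no component with $t<0$.
\end{enumerate}
A circular order on $X(N)$ is \emph{compatible} if it is $\pi_1(N)$-invariant and induces the given order on the vertices of every lifted face.
\end{defn}

We call the marking \textbf{root-closed} if an element of $\pi_1(N)$ fixes a vertex whenever one of its non-zero powers does.

\begin{prop}
\label{prop:taut}
A taut root-closed marking has a compatible circular order.
\end{prop}

The proof cuts $N$ down to a ball, and occupies the next three subsections.

\subsection{Decompositions}

Fix a taut marking, and a system $\Gamma$ that cuts all faces into disks. Since the arcs are essential, a connected $\Gamma$-surface with $t<0$ is a sphere or a disk with boundary in $A$. By irreducibility and (T1) it is null-homologous. For $\sigma\in H_2(N,A\cup\Gamma)$, let $\|\sigma\|$ be the least value of $t$ on a $\Gamma$-surface in the class $\sigma$ without such components.

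\begin{lem}
\label{lem:norm}
The function $\|\cdot\|$ is a seminorm, and $\|\rho\|=t(R_\pm)$.
\end{lem}

\begin{proof}
The double $DN$ of $N$ along $A$ is irreducible. Bands around $\Gamma$ double to a union $U$ of incompressible annuli in its boundary, and $-\chi(DS)=t(S)$ for every $\Gamma$-surface $S$. So the Thurston norm of $D\sigma\in H_2(DN,U)$ is at most $\|\sigma\|$.

Conversely, take a norm-minimizing surface $S'$ for $D\sigma$ without spheres or disks, with boundary on cores of $U$, and meeting $A$ minimally. Its two halves are $\Gamma$-surfaces in the class $\sigma$, with no component having $t<0$. Their values of $t$ add up to $-2\chi(S')$. Hence $\|\sigma\|$ equals the Thurston norm of $D\sigma$, which is a seminorm~\cite{Th,Sc}.

A $\Gamma$-surface in the class $\rho$ runs algebraically zero times along each arc of $\Gamma-E$. Gluing adjacent opposite copies of these arcs turns it into an $E$-surface with the same $t$. So (T3) gives $\|\rho\|=t(R_\pm)$.
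\end{proof}

Call a connected $\Gamma$-surface $S$ \textbf{admissible} if it has non-empty boundary, is non-zero in $H_2(N,\partial N)$, and satisfies
\[\|[S]+\rho\|=t(S)+\|\rho\|.\]

\begin{lem}
\label{lem:exist}
Let $c\subset\partial N$ be a loop that is non-zero in $H_1(N;\Q)$. Then some admissible surface has non-zero algebraic intersection with $c$.
\end{lem}

\begin{proof}
The map $H_2(N,A\cup\Gamma)\to H_2(N,\partial N)$ is onto, because $\Gamma$ cuts the faces into disks, and it kills $\rho$. Choose $\sigma$ with $\sigma\cdot c\ne0$. The integers $\|\sigma+n\rho\|-n\|\rho\|$ are non-increasing in $n$ and bounded below by $-\|\sigma\|$. So they are constant for large $n$.

For such $n$, let $S'$ realize $\|\sigma+n\rho\|$, and let $S$ be a component of $S'$ with $S\cdot c\ne0$. Then $\partial S\ne\varnothing$, and
\[t(S')+\|\rho\|=\|[S']+\rho\|\le\|[S]+\rho\|+t(S')-t(S).\]
Thus $\|[S]+\rho\|\ge t(S)+\|\rho\|$. The reverse inequality is subadditivity.
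\end{proof}

Let $S$ be admissible, and isotope $\partial S$ off $E$. Let $N'$ be $N$ cut along $S$. We mark it as follows. The surface $A'$ is $A$ cut along $\partial S$. The surface $R'_\pm$ is $R_\pm$ cut along $\partial S$, together with the copy $S_\pm$ of $S$ whose orientation fits. Then $t(R'_\pm)=t(R_\pm)+t(S)$.

\begin{lem}
\label{lem:cut}
The manifold $N'$ is irreducible and $\pi_1$-injective in $N$, and its marking is taut.
\end{lem}

\begin{proof}
We begin with an observation about a connected $\Gamma$-surface with non-empty boundary. Compressing it lowers $t$ by $4$, and $\partial$-compressing it towards $A$ lowers $t$ by $2$. After we discard disks with boundary in $A$, the value of $t$ is still smaller than before. The only exception is an annulus with boundary in $A$, and such an annulus is then null-homologous.

Admissibility implies $t(S)=\|[S]\|$. So $S$ is incompressible, and no circle of $\partial S$ bounds a disk in $A$. Therefore $N'$ is irreducible and $\pi_1$-injective, and $A'$ is $\pi_1$-injective. The edges of $N'$ are essential, since they are essential in $N$.

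A competitor for $R'_\pm$ in (T3), viewed in $N$, is a $\Gamma$-surface in the class $[S]+\rho$. Its value of $t$ is thus at least $t(S)+\|\rho\|=t(R'_\pm)$. This proves (T3).

It remains to check (T1) and (T2) for a face $Q$ of $N'$. If $Q$ contains no copy of $S$, it is a piece of an old face cut along essential arcs, and it inherits both properties. Otherwise $t(Q)\ge t(S)\ge0$, so $\wt Q$ has at least two vertices. If (T1) or (T2) failed for $Q$, then the double of $Q$ would not be $\pi_1$-injective in the double of $N'$ along $A'$. The loop theorem and an outermost arc argument would give a compression of $Q$, or a $\partial$-compression towards $A'$. But $Q$ represents $[S]\ne0$ in $H_2(N,\partial N)$. So the observation above contradicts (T3).
\end{proof}

\begin{lem}
\label{lem:back}
Suppose the marking of $N$ is root-closed. Then so is that of $N'$. If $N'$ has a compatible order, then so does $N$.
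\end{lem}

\begin{proof}
Let $\mathcal T$ be the tree dual to the lifts of $S$. For $y\in X(N)$, let $\mathcal T_y$ be the subtree formed by the lifts of $N'$ and of $S$ that meet $y$. The lifts of $S$ cut $y$ into pieces, and the dual graph maps to $\mathcal T$. This map is locally injective by (T2) for $N'$, and hence injective. So $X_v$ is a copy of $X(N')$, and $X_e$ is the set of vertices of $\wt S$. In particular $N'$ is root-closed.

We verify the hypotheses of Lemma~\ref{lem:glue}. Both sides induce on $X_e$ the order given by the orientation of $S$, which proves (i). Condition (iii) holds because the marking is root-closed. If $t(S)=0$, then $S$ is a bigon or an annulus, and (ii) is clear. If $t(S)>0$, then $S$ has a hyperbolic structure of finite area in which the vertices of $\wt S$ become ideal points, in their circular order. The stabilizer of a cut fixes a point of the circle at infinity. Being discrete and torsion-free, it is cyclic or trivial.

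We obtain an invariant order on $X(N)$ extending the orders of the $X_v$. A lifted face of $N$ is a tree-like union of pieces. Each piece lies in a lifted face of $N'$, so its vertices are correctly ordered. Two adjacent pieces lie on opposite sides of their common arc. Their other vertices therefore lie in opposite intervals between the two ends of that arc. By induction on the number of pieces, the whole face is correctly ordered.
\end{proof}

\subsection{The terminating case}

\begin{lem}
\label{lem:ball}
A taut marking of a ball has a compatible order.
\end{lem}

\begin{proof}
We may assume $A\ne\partial N$. All faces and all components of $A$ are disks. Collapsing the latter to points gives a cell decomposition of the sphere, in which each face has at least two edges and has distinct vertices. Call the faces of $R_+$ black and those of $R_-$ white. Each edge lies on one face of each color, and both induce the same direction on it. If there are $b$ black and $w$ white faces, then $t(R_+)=|E|-2b$ and $t(R_-)=|E|-2w$. So $b=w$.

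\vspace{3pt}
\textbf{Claim.} If $\mathcal U$ is a non-empty proper subset of the black faces, and $\mathcal V$ is the set of white faces sharing an edge with it, then $|\mathcal V|>|\mathcal U|$.
\vspace{3pt}

The union of the faces in $\mathcal U\cup\mathcal V$ omits a black face. So some of its boundary curves, on the uncollapsed sphere, contain edges. Say there are $n\ge1$ such curves. Each contains at least two edges, as the edges are essential. Consider these $n$ curves, the boundaries of the faces in $\mathcal U$, and the boundaries of the white faces outside $\mathcal V$. Together they run once along every edge, in its given direction, and a small push into $A$ makes them disjoint. They bound disjoint disks in the ball, which form an $E$-surface in the class $\rho$. By (T3),
\[|E|-2\,(n+|\mathcal U|+w-|\mathcal V|)\ge|E|-2w.\]
Hence $|\mathcal V|\ge|\mathcal U|+n$, proving the claim.

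By the claim and Hall's marriage theorem, every edge belongs to a perfect matching between the black and the white faces. Average all perfect matchings. This gives each edge a positive length, such that every face has perimeter $1$.

Map the vertices to $\R/\Z$ so that each edge advances by its length. This is possible because the boundaries of the faces generate all cycles. The vertices of each face go once around the circle, in the correct order. A small perturbation makes the map injective.
\end{proof}

\subsection{The hierarchy terminates}

\begin{proof}[Proof of Proposition~\ref{prop:taut}]
By Lemmas~\ref{lem:cut}, \ref{lem:back} and~\ref{lem:ball}, it is enough to reach a ball by cutting along admissible surfaces. The system $\Gamma$ may be chosen afresh at each step.

\vspace{4pt}
\textbf{Step 1: Reach a handlebody.} Let $\nu(N)$ be the largest number of disjoint, pairwise non-parallel, closed orientable incompressible surfaces of positive genus in $N$. It is finite by Haken's theorem.

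Suppose $N$ is not a handlebody. Cutting along a maximal system of compressing disks for $\partial N$ leaves a piece $Z$ with incompressible boundary of positive genus. Some loop $c$ on a component $\Phi$ of $\partial Z$ is non-zero in $H_1(Z;\Q)$, and hence in $H_1(N;\Q)$. We may take $c\subset\partial N$. Cut along a surface $S$ given by Lemma~\ref{lem:exist}.

A system realizing $\nu(N')$ is incompressible in $N$. It stays pairwise non-parallel there, because $S$ is connected and has boundary. It can be isotoped off a pushed-in copy of $\Phi$. None of its members is parallel to $\Phi$, since every loop in $N'$ has zero intersection number with $S$. Thus $\nu(N')<\nu(N)$, and after finitely many cuts we reach a handlebody.

\vspace{4pt}
\textbf{Step 2: Reach a ball.} Let $N$ be a handlebody of genus $g\ge1$, and let $\Delta_1,\dots,\Delta_g$ be disks cutting it into a ball. Slide their boundaries off $E$, and push all inessential arcs in faces into $A$. The latter move does not increase the number of arcs of $\partial\Delta_i\cap A$. By (T1) and (T2) at least two such arcs remain. Choose $\Gamma$ to contain the arcs in which the $\partial\Delta_i$ meet the faces. Then each $\Delta_i$ is a $\Gamma$-surface with $t(\Delta_i)\ge0$.

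We induct first on the list of positive values $t(\Delta_i)$, arranged in decreasing order and compared lexicographically, and then on $g$.

If some $t(\Delta_i)=0$, then $\Delta_i$ is admissible by Lemma~\ref{lem:norm}. Cutting along it keeps the list and lowers $g$.

Suppose all $t(\Delta_i)$ are positive. Let $S$ be any admissible surface. Its boundary meets the $\partial\Delta_i$ only in $A$. Isotope $S$, keeping it fixed on the faces, to meet the $\Delta_i$ minimally. Then the intersections are arcs, and they divide the $\Delta_i$ into subdisks. No subdisk is bounded by one arc in $S$ and one arc in $A$. Indeed, by (T2) for $N'$ the first arc would be inessential in $S$, and an isotopy would remove it. So every subdisk has $t\ge0$, and the values of $t$ on the subdisks of $\Delta_i$ add up to $t(\Delta_i)$.

Since $S$ is incompressible, it meets the ball $N-\bigcup\Delta_i$ in disks. Hence the subdisks cut $N'$ into balls. Discarding those in a spanning tree of the dual graph gives a disk system for the handlebody $N'$. If some $\Delta_i$ has two subdisks with $t>0$, the list has decreased.

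Otherwise each $\Delta_i$ has exactly one such subdisk $\Delta_i'$, with $t(\Delta_i')=t(\Delta_i)$. Suppose every $\Delta_i'$ had the same ball on both sides. Then $N'$ would contain loops dual to $\Delta_1,\dots,\Delta_g$. These would generate $H_1(N)$ and miss $S$, contradicting $[S]\ne0$. So some $\Delta'_i$ lies in a spanning tree and can be discarded. Again the list decreases.
\end{proof}

\subsection{Removing the assumption on roots}

\begin{proof}[Proof of Proposition~\ref{prop:circular}]
Here $A$ consists of two copies of $F$, and the rest of $\partial N$ is an annulus. By the characteristic submanifold theorem~\cite{JS,Jo} and Thurston's hyperbolization theorem (see~\cite{Mo}), $N$ can be cut along finitely many disjoint essential annuli with boundary in $A$ so that each piece $Z$ is one of the following:
\begin{enumerate}
\item an $I$-bundle that meets $A$ in its $\partial I$-bundle;
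\item a solid torus that meets $A$ in parallel $\pi_1$-injective annuli;
\item a manifold for which $\partial Z-A$ consists of annuli, and which has a hyperbolic structure of finite volume with these annuli as cusps and $Z\cap A$ totally geodesic.
\end{enumerate}
Let $X(Z)$ be the set of components of the preimage of $Z\cap A$ in $\wt Z$. We first give it an invariant circular order. In case (1) it has two elements. In case (2) it is finite, and is ordered by position around $\partial D^2\times\R$.

In case (3), mark $Z$ by taking $R_+$ to be the annuli and $R_-=\varnothing$. This marking is taut, with $t(R_\pm)=0$. To see that it is root-closed, suppose that $h^k\ne1$ preserves a geodesic boundary plane $y$ and that $hy\ne y$. Then $h^k$ preserves both $y$ and $hy$. It cannot fix a common perpendicular, so the two planes are asymptotic at a cusp fixed by $h^k$. Then $h$ fixes this cusp. But the stabilizer of the cusp is the group of an annulus, and it preserves $y$. This is a contradiction. So Proposition~\ref{prop:taut} orders $X(Z)$.

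Finally we apply Lemma~\ref{lem:glue} to the tree dual to the lifts of the cutting annuli, with $\mathcal T_y$ defined as in Lemma~\ref{lem:back}. The two sides of a lifted annulus lie on different vertices of $\wt N$. So, as before, each $X_v$ is a copy of some $X(Z)$. Each $X_e$ has two elements and $L_e\cong\Z$, so (i) and (ii) hold.

For (iii), let $h\in L_v$ preserve a cut of $X_v$, and let $h^ky=y$. We induct on $d(v,\mathcal T_y)$. If $y\in X_v$, then $hy=y$ because $h$ preserves a linear order on $X_v$. Otherwise let $e=vw$ be the first edge towards $\mathcal T_y$. Then $h^k\in L_e$, so $h^k$ fixes an element $p\in X_e$, and therefore $h$ fixes $p$. The stabilizer of $p$ is a copy of $\pi_1(F)$, in which $L_e$ is generated by an essential simple closed curve. Such a subgroup is closed under roots, so $h\in L_e\le L_w$. Since $h$ fixes $p$, it preserves a cut of $X_w$. By induction $hy=y$.

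Lemma~\ref{lem:glue} now gives the required order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} Y.~Antol\'in, W.~Dicks and Z.~\v{S}uni\'c, \emph{Left relatively convex subgroups}, in Topological methods in group theory, London Math. Soc. Lecture Note Ser. 451, 2018.

\bibitem{BG} V.~V.~Bludov and A.~M.~W.~Glass, \emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup}, Proc. London Math. Soc. 99 (2009).

\bibitem{Bo} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem{Br} M.~Brittenham, \emph{Essential laminations in Seifert-fibered spaces}, Topology 32 (1993).

\bibitem{Ca1} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

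\bibitem{Ca2} D.~Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem{CD} D.~Calegari and N.~M.~Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003).

\bibitem{CC} A.~Candel and L.~Conlon, \emph{Foliations I}, Amer. Math. Soc., 2000.

\bibitem{DR} C.~Delman and R.~Roberts, \emph{Taut foliations from double-diamond replacements}, in Characters in low-dimensional topology, Contemp. Math. 760, 2020.

\bibitem{DR2} C.~Delman and R.~Roberts, work on alternating and Montesinos knots, as reported in \cite[Section 1.1]{Lyu}.

\bibitem{Di} P.~R.~Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. 107 (1978).

\bibitem{FSS} S.~Frankel, S.~Schleimer and H.~Segerman, \emph{From veering triangulations to link spaces and back again}, arXiv:1911.00006.

\bibitem{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983).

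\bibitem{Gh} P.~Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008).

\bibitem{GLV} J.~E.~Greene, S.~Lewallen and F.~Vafaee, \emph{$(1,1)$ L-space knots}, Compos. Math. 154 (2018).

\bibitem{He} J.~Hempel, \emph{3-manifolds}, Princeton University Press, 1976.

\bibitem{JS} W.~Jaco and P.~B.~Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 220 (1979).

\bibitem{Jo} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, 1979.

\bibitem{JT} J.~Johnson and A.~Thompson, \emph{On tunnel number one knots that are not $(1,n)$}, J. Knot Theory Ramifications 20 (2011).

\bibitem{Ju} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015.

\bibitem{KR} W.~H.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

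\bibitem{La} M.~Lackenby, \emph{Taut ideal triangulations of 3-manifolds}, Geom. Topol. 4 (2000).

\bibitem{Li} T.~Li, \emph{Taut foliations of 3-manifolds with Heegaard genus two}, Duke Math. J. 173 (2024).

\bibitem{Lyu} Q.~Lyu, \emph{$(1,1)$ non-L-space knots are persistently foliar}, arXiv:2510.11533.

\bibitem{LN} Q.~Lyu and Z.~Nie, \emph{L-space surgeries on $(1,1)$-knots in $S^1\times S^2$}, arXiv:2608.30925.

\bibitem{Mc} D.~McCullough, \emph{Compact submanifolds of 3-manifolds with boundary}, Quart. J. Math. Oxford 37 (1986).

\bibitem{Mo} J.~W.~Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith conjecture, Academic Press, 1984.

\bibitem{MS} K.~Morimoto and M.~Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. 289 (1991).

\bibitem{Ni} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem{Nie} Z.~Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

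\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{TQFT} \emph{Peripheral fixed points and calibrated triangulations in Teichm\"uller TQFT}, arXiv:2612.21417.

\bibitem{Ra} S.~Rasmussen, work on taut foliations from Heegaard splittings (2020), as reported in \cite{Li} and \cite[Section 1.3]{Lyu}.

\bibitem{Sa} D.~Santoro, \emph{Taut foliations from knot diagrams}, preprint, 2024.

\bibitem{Sc} M.~Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. 29 (1989).

\bibitem{Th} W.~P.~Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 339 (1986).

\bibitem{We} C.~M.~Weinbaum, \emph{On relators and diagrams for groups with one defining relation}, Illinois J. Math. 16 (1972).

\end{thebibliography}

\end{document}
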